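\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,geometry,hyperref}
\setlist[enumerate]{leftmargin=25pt,label={(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathfrak k}
\newcommand{\zz}{\mathfrak z}
\newcommand{\sk}{\mathfrak s}
\newcommand{\dd}{\mathrm d}
\newcommand{\dn}{\mathrm d^{\nabla}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\Act}{\mathscr S}
\newcommand{\Lie}{\mathscr L}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
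\theoremstyle{definition}
\newtheorem{maindef}[mainthm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Unconstrained Yang--Mills theory on Lie algebroids]{Unconstrained Yang--Mills theory for\\ multiplicative Ehresmann connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58H05 (58E15, 53C12, 58A14)}

\begin{abstract}
Grad extended the Yang--Mills functional to Lie algebroid extensions and found its Euler--Lagrange conditions under a cohomological constraint. We remove the constraint. For every Lie algebroid and in every signature, we obtain stronger conditions which characterize the critical points when the base has finite fundamental group, and up to finitely many scalar equations in general. For Riemannian metrics and non-negative coupling, these scalar equations are redundant if the quotient algebroid comes from a proper groupoid or a Riemannian foliation. The central curvature of a critical point is then unique. We also prove existence. If the orbit foliation is Riemannian, the central part of the constrained problem has a smooth solution for every Riemannian metric and every coupling outside a discrete set of negative numbers. This applies to bundle gerbes, and it can fail for singular and for non-Riemannian foliations.
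\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A Yang--Mills connection on a principal bundle is a critical point of the squared $L^2$-norm of the curvature, among \emph{all} connections. Grad \cite{G26} recently extended this functional to Lie algebroids which need be neither transitive nor integrable, using the multiplicative Ehresmann connections of \cite{LSX,FM}. In this generality the fields no longer form an affine space. They are partitioned into affine spaces indexed by cohomology classes, and the main theorem of \cite{G26} describes the critical points of the functional restricted to one class.

The classes can have infinite codimension, so this leaves the critical points of the functional itself undetermined. Moreover, one of the resulting conditions is an orthogonality relation, and it is not evident when it can be solved. This paper addresses both points.

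\subsection*{Overview of main results}
\begin{itemize}
\item We derive the Euler--Lagrange conditions \emph{without the constraint}, under the hypotheses of \cite{G26}. They are sufficient up to finitely many scalar equations, which are absent if the fundamental group of the base is finite (Theorem \ref{thm:EL}).
\item In the positive definite case, and for a large class of extensions, we characterize the critical points over any base and prove that they all have the same central curvature (Theorem \ref{thm:tame}).
\item For Riemannian orbit foliations we prove \emph{existence and uniqueness} for the constrained problem, and give an exact existence criterion for the unconstrained problem on the full isotropy (Theorem \ref{thm:existence}). The nonabelian part of either problem is a classical Yang--Mills equation, which splits off.
\item We solve the Yang--Mills problem for bundle gerbes (Corollary \ref{cor:gerbes}), and give examples showing the limits of all three theorems.
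\end{itemize}

\subsection*{The fields and the constrained problem}
Throughout, $M$ is a closed, connected, oriented pseudo-Riemannian manifold and $A\Rightarrow M$ is a Lie algebroid with anchor $\rho$. We fix a \emph{bundle of ideals}, that is, a subbundle $\kk\subset\ker\rho$ with $[\Gamma(A),\Gamma(\kk)]\subset\Gamma(\kk)$. It gives an extension
\[
0\longrightarrow\kk\longrightarrow A\overset{\phi}{\longrightarrow}B\longrightarrow0 .
\]
We also fix a constant $\mu\in\R$ and an ad-invariant (positive definite) bundle metric on $\kk$, so that $\rho(\alpha)\langle\xi,\eta\rangle=\langle[\alpha,\xi],\eta\rangle+\langle\xi,[\alpha,\eta]\rangle$. We write $\ip\cdot\cdot$ for the $L^2$-pairing of forms, $\rho_B$ for the anchor of $B$, and $\F$ for the possibly singular orbit foliation. A form on $M$ is \emph{transversal} if its contraction with every vector in $\operatorname{im}\rho$ vanishes.

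\begin{maindef}[\cite{G26}]\label{def:triple}
Let $\sigma\colon B\to A$ be a splitting of $\phi$, let $\nabla$ be a bracket-preserving connection on $\kk$, and let $F\in\Omega^2(M;\kk)$. Put $F^\sigma(\beta_1,\beta_2)=\sigma[\beta_1,\beta_2]-[\sigma\beta_1,\sigma\beta_2]$. Then $(\sigma,\nabla,F)$ is a \emph{connection triple} if
\begin{equation}\label{eq:triple}
R^\nabla=[\,\cdot\,,F],\qquad \nabla_{\rho_B\beta}=[\sigma\beta,\cdot\,],\qquad F^\sigma=\rho_B^*F,\qquad G:=\dn F\text{ is transversal}.
\end{equation}
Its \emph{action} is $\Act(\sigma,\nabla,F)=\ip FF+\mu\ip GG$.
\end{maindef}

We assume that connection triples exist. Then $\kk=\zz\oplus\sk$ splits into its centre and its semisimple part, and each $\nabla$ is flat on $\zz$ (Lemma \ref{lem:split}). The \emph{invariant forms} $\Omega^\bullet_\inv$ are the $\zz$-valued forms $\beta$ for which $\beta$ and $\dn\beta$ are transversal. By \cite[\S3.1]{G26}, the triples with the same cohomology class as $(\sigma,\nabla,F)$ are
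\begin{equation}\label{eq:class}
\big(\sigma-\rho_B^*\gamma,\ \nabla+[\,\cdot\,,\gamma],\ F+\dn\gamma-\tfrac12[\gamma,\gamma]+\beta\big),\qquad \gamma\in\Omega^1(M;\kk),\quad\beta\in\Omega^2_\inv .
\end{equation}
We call this set a \emph{class}. The main theorem of \cite{G26} says that a triple is critical for $\Act$ within its class if and only if
\begin{align}
(\dn)^*F&=0,\tag{YM.I}\label{YM1}\\
F+\mu(\dn)^*G&\perp\Omega^2_\inv.\tag{YM.II}\label{YM2}
\end{align}

\subsection*{The unconstrained variational problem}
A \emph{variation} of a triple is any smooth one-parameter family of triples passing through it at time $0$; a dot denotes the derivative at that time. A triple is \emph{critical} if $\dot\Act=0$ for every variation.

The centre $\zz$ is a representation of $B$, and the extension $A/\sk$ of $B$ by $\zz$ has a class $c\in H^2(B;\zz)$. Let $\E\subset\Gamma(\End\zz)$ be the algebra of endomorphisms of this representation. It acts on $H^2(B;\zz)$, and we extend its elements by zero on $\sk$. Put
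\[
\Z_\nabla=\{f\in\Omega^2(M;\zz)\mid \dn f\text{ is transversal}\}.
\]
Each $f\in\Z_\nabla$ has a class $[f]_B=[\rho_B^*f]\in H^2(B;\zz)$. Finally, a variation of a triple varies the flat connection on $\zz$, and so has a \emph{monodromy class} $[\dot\nabla|_\zz]$ in the finite-dimensional space $H^1(M;\End\zz)$.

\begin{mainthm}\label{thm:EL}
For any connection triple $(\sigma,\nabla,F)$, the following are equivalent.
\begin{enumerate}
\item $\dot\Act=0$ for every variation whose monodromy class vanishes.
\item Equation \eqref{YM1} holds, and for all $(u,f)\in\E\times\Z_\nabla$ with $[f]_B=uc$,
\begin{equation}\tag{YM.II$^+$}\label{YM+}
\ip{F+\mu(\dn)^*G}{f}=\ip F{uF}+\mu\ip G{uG}.
\end{equation}
\end{enumerate}
If $H^1(M;\End\zz)=0$, in particular if $\pi_1(M)$ is finite, the triple is critical if and only if \textup{(ii)} holds.

In general, choose finitely many variations whose monodromy classes span those of all variations. The triple is critical if and only if \textup{(ii)} holds and $\dot\Act=0$ for each of the chosen variations.
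\end{mainthm}

Relation \eqref{YM2} is the case $u=0$, $f\in\Omega^2_\inv$ of \eqref{YM+}. The new relation is strictly stronger, and the remaining scalar equations cannot always be dropped (\S\ref{sec:intransitive}). Our second theorem eliminates them under the following condition on $B$. Recall that a regular foliation is \emph{Riemannian} if its normal bundle admits a holonomy-invariant metric. We never require this metric to be related to the given metric on $M$.

\begin{maindef}\label{def:tame}
The algebroid $B$ is \emph{tame} if each point $x$ of some dense subset of $M$ has an open neighbourhood $O$ such that:
\begin{enumerate}
\item $\rho_B$ has constant rank on $O$, and $\F|_O$ is Riemannian;
\item the bundle of ideals $\ker\rho_B\subset B|_O$ admits an IM connection (see \S\ref{sec:IM});
\item some $\psi\in C^\infty(M)$, constant on the leaves, has $\psi(x)\ne0$ and $\operatorname{supp}\psi\subset O$.
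\end{enumerate}
\end{maindef}

Transitive algebroids, tangent bundles of Riemannian foliations, and algebroids of proper Lie groupoids are tame (Example \ref{ex:tame}). Thus $\F$ may be singular and $A$ may be non-integrable. Put
\[
\T_\nabla=\{f\in\Z_\nabla\mid [f]_B=0\},\qquad \N=\{u\in\E\mid uc=0\}.
\]

\begin{mainthm}\label{thm:tame}
Suppose that $M$ is Riemannian, $\mu\geq0$, and $B$ is tame. For any connection triple, the following are equivalent.
\begin{enumerate}
\item The triple is critical.
\item It satisfies \eqref{YM1} and \eqref{YM+}.
\item It satisfies \eqref{YM1} and
\begin{gather}
F+\mu(\dn)^*G\perp\T_\nabla,\tag{YM.IIa}\label{YMa}\\
uF=0\quad\text{for all }u\in\N.\tag{YM.IIb}\label{YMb}
\end{gather}
\end{enumerate}
Moreover, any two critical triples have the same $G$ and the same central component of $F$.
\end{mainthm}

\subsection*{Existence of solutions}
By Lemma \ref{lem:split}, both variational problems are products of two independent ones. The first is the classical Yang--Mills equation on $\sk$, which does not involve $A$. The second is the corresponding problem for $\zz\subset A/\sk$. We therefore state the existence theorem for abelian $\kk$. For general $\kk$, the solutions are the pairs formed by a solution for $\zz$ and a Yang--Mills connection on $\sk$.

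\begin{mainthm}\label{thm:existence}
Suppose that $M$ is Riemannian, $\kk$ is abelian, and $\F$ is a regular Riemannian foliation.
\begin{enumerate}
\item For every class there is a set $\Sigma\subset(-\infty,0)$, finite or a sequence tending to $0$, with the following properties. If $\mu\notin\Sigma$, the class contains a smooth solution of \eqref{YM1} and \eqref{YM2}, and its form $F$ is unique. For $\mu\ge0$, this solution minimizes $\Act$ on the class. If $\mu\in\Sigma$, either the class contains no solution, or the forms $F$ of its solutions fill an affine space of finite positive dimension.
\item Let $\kk=\ker\rho$ and $\mu\geq0$. A critical triple exists if and only if some triple satisfies \eqref{YMb}. This is the case if $\kk$ has rank one, or if the connection of some triple preserves the metric on $\kk$.
\end{enumerate}
\end{mainthm}

The proof rests on a Hodge theorem, proved in Appendix \ref{sec:hodge}, which extends one of Habib and Richardson \cite{HR}. We compare the two in \S\ref{sec:related}. Part (i) can fail in dimension four, both for circle actions with fixed points and for regular non-Riemannian foliations (\S\ref{sec:nonexistence}). The obstruction in part (ii) does occur (\S\ref{sec:KT}).

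\section{Preliminaries}

\subsection{The centre and the semisimple part}
A Lie algebra with an invariant inner product is the orthogonal sum of its centre and its derived algebra, and the latter is semisimple. This defines $\kk=\zz\oplus\sk$ fibrewise. Parallel transport for the connection of a triple acts by Lie algebra isomorphisms, so $\zz$ and $\sk$ are parallel subbundles. By the second equation in \eqref{eq:triple}, they are bundles of ideals of $A$. The semisimple half of the next lemma is known from \cite[\S5.3]{G25}.

\begin{lemma}\label{lem:split}
A connection triple for $\kk\subset A$ is the same as a connection triple for $\zz\subset A/\sk$ together with a bracket-preserving connection on $\sk$. A class is the product of a class for $\zz$ with the space of all such connections. The action is the sum of the action for $\zz$ and of $\ip{F_\sk}{F_\sk}$, and the second summand is critical exactly when $(\dn)^*F_\sk=0$.
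\end{lemma}

\begin{proof}
We have $A\cong(A/\sk)\times_B(A/\zz)$. Hence $\sigma$, $\nabla$, $F$ and the conditions \eqref{eq:triple} split into two components, and so does $\Act$, because $\zz\perp\sk$.

Let $\nabla$ be a bracket-preserving connection on $\sk$. Since $\operatorname{ad}\colon\sk\to\operatorname{Der}\sk$ is an isomorphism, the first two equations in \eqref{eq:triple} have unique solutions $F_\sk$ and $\sigma\colon B\to A/\zz$. The Jacobi identity gives $\rho_B^*R^\nabla=[\,\cdot\,,F^\sigma]$, which implies the third equation. The Bianchi identity for $R^\nabla$ gives $\dn F_\sk=0$. So these connections correspond bijectively to the triples for $\sk\subset A/\zz$.

Any other such connection is $\nabla+[\,\cdot\,,\gamma]$ with $\gamma\in\Omega^1(M;\sk)$. By \eqref{eq:class}, they form a single class, and the derivative of $\ip{F_\sk}{F_\sk}$ in the direction $\gamma$ is $2\ip{F_\sk}{\dn\gamma}$.
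\end{proof}

The operator $(\dn)^*$ respects the decomposition, and \eqref{YM+}, \eqref{YMa} and \eqref{YMb} involve only central components. It therefore suffices to prove our theorems for $A/\sk$. \emph{From now on, $\kk=\zz$ is abelian.}

In this case $B$ acts on $\kk$ by $[\sigma\beta,\cdot\,]$, independently of $\sigma$. The first two conditions in \eqref{eq:triple} say that $\nabla$ is flat and induces this representation. If $\dd_B$ is the differential of $\Omega^\bullet(B;\kk)$, then
\begin{equation}\label{eq:abelian}
\rho_B^*\dn=\dd_B\rho_B^*,\qquad F^{\sigma-l}=F^\sigma+\dd_Bl\quad\text{for }l\in\Omega^1(B;\kk),\qquad c=[F^\sigma]=[F]_B.
\end{equation}
A section $u$ of $\End\kk$ lies in $\E$ if and only if $\nabla u$ is transversal. The metric is invariant, so $\E$ is closed under taking fibrewise adjoints $u\mapsto u^\dagger$. The subspace $\N$ is a left ideal of $\E$.

\subsection{Infinitesimal multiplicative forms}\label{sec:IM}
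We recall what we need from \cite{FM} and \cite[\S2.2]{G26}. For a representation $V$ of $A$, let $\Lie_\alpha$ be the induced Lie derivative on $\Omega^\bullet(M;V)$. A $V$-valued \emph{IM $1$-form} is a pair $(L,l)$, where $l\colon A\to V$ is a bundle map and $L\colon\Gamma(A)\to\Omega^1(M;V)$ is linear, such that $L(\varphi\alpha)=\varphi L\alpha+\dd\varphi\otimes l\alpha$ for all functions $\varphi$, and
\begin{align}
L[\alpha,\alpha']&=\Lie_\alpha L\alpha'-\Lie_{\alpha'}L\alpha,\label{C1}\\
l[\alpha,\alpha']&=\Lie_\alpha l\alpha'-\iota_{\rho\alpha'}L\alpha.\label{C2}
\end{align}
Every $\gamma\in\Omega^1(M;V)$ gives an IM form $\delta^0\gamma\colon\alpha\mapsto(\Lie_\alpha\gamma,\iota_{\rho\alpha}\gamma)$. The same formula defines $\delta^0$ in all degrees. Invariant forms are defined in \cite{G26} as its kernel, which agrees with our description by Cartan's formula.

An \emph{IM connection} for a bundle of ideals is an IM $1$-form $(\mathcal C,v)$ with values in that bundle, such that $v$ restricts to the identity on it. A connection triple determines the IM connection
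\begin{equation}\label{eq:IM}
v=\mathrm{id}-\sigma\phi,\qquad \mathcal C(\alpha)=\nabla(v\alpha)+\iota_{\rho\alpha}F .
\end{equation}

\section{Unconstrained Yang--Mills theory}

\subsection{Deformations of connection triples}
Consider a variation of $(\sigma,\nabla,F)$, and write $\dot\sigma=-l$ and $\dot\nabla=a\in\Omega^1(M;\End\kk)$. Differentiating \eqref{eq:triple} gives the linear conditions
\begin{equation}\label{eq:lin}
\dn a=0,\qquad \rho_B^*\dot F=\dd_Bl,\qquad a\text{ and }\dot G=\dn\dot F+a\wedge F\text{ are transversal},
\end{equation}
and the derivative of the action is
\begin{equation}\label{eq:first}
\tfrac12\dot\Act=\ip F{\dot F}+\mu\ip G{\dot G}.
\end{equation}
The conditions \eqref{eq:triple} are quadratic, so a solution of \eqref{eq:lin} need not come from a variation. The next lemma provides the variations for which $a$ is exact.

\begin{lemma}\label{lem:curve}
Let $(u,f)\in\E\times\Z_\nabla$ satisfy $[f]_B=uc$. Then $(\sigma,\nabla,F)$ has a variation with
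\begin{equation}\label{eq:velocity}
a=\nabla u,\qquad \dot F=f-uF,\qquad \dot G=\dn f-uG.
\end{equation}
Conversely, every solution of \eqref{eq:lin} with $a$ exact satisfies \eqref{eq:velocity} for such a pair $(u,f)$.
\end{lemma}

\begin{proof}
By \eqref{eq:abelian} we can write $\rho_B^*(f-uF)=\dd_Bl$. For small $t$, the element $g_t=1+tu$ of $\E$ is invertible. Define
\[
\sigma_t=\sigma-tg_t^{-1}l,\qquad \nabla_t=g_t^{-1}\circ\nabla\circ g_t,\qquad F_t=g_t^{-1}(F+tf).
\]
The connection $\nabla_t$ is flat, and it induces the given representation because $g_t\in\E$. The form $\dd^{\nabla_t}F_t=g_t^{-1}(G+t\,\dn f)$ is transversal, and
\[
\rho_B^*F_t=g_t^{-1}\big(g_tF^\sigma+t\,\dd_Bl\big)=F^\sigma+\dd_B(tg_t^{-1}l)=F^{\sigma_t}.
\]
So this is a family of connection triples, and differentiating it gives \eqref{eq:velocity}.

Conversely, let $a=\nabla u$ in \eqref{eq:lin}. Since $a$ is transversal, $u\in\E$. The form $f=\dot F+uF$ satisfies $\dn f=\dot G+uG$, which is transversal, and $[f]_B=uc$.
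\end{proof}

\subsection{The Euler--Lagrange conditions}
\begin{proof}[Proof of Theorem \ref{thm:EL}]
Inserting \eqref{eq:velocity} into \eqref{eq:first} gives
\[
\tfrac12\dot\Act=\ip{F+\mu(\dn)^*G}f-\ip F{uF}-\mu\ip G{uG}.
\]
By Lemma \ref{lem:curve}, (i) is thus equivalent to \eqref{YM+}. For abelian $\kk$, this relation contains \eqref{YM1} as the case $u=0$, $f=\dn\gamma$. Hence (i) and (ii) are equivalent.

If $H^1(M;\End\zz)=0$, then (i) says that the triple is critical. This group is the first cohomology of $\pi_1(M)$ with coefficients in a real representation, so it vanishes if $\pi_1(M)$ is finite.

In general, \eqref{eq:first} is a linear functional on the vector space of solutions of \eqref{eq:lin}. If (ii) holds, the second part of Lemma \ref{lem:curve} shows that this functional vanishes whenever $[a]=0$. It is then a linear function of $[a]$ alone, which proves the last assertion.
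\end{proof}

\subsection{Tame quotients}
\begin{example}\label{ex:tame}
If $B$ is the tangent bundle of a Riemannian foliation, Definition \ref{def:tame} holds with $O=M$ and $\psi=1$. The same is true if $B$ is transitive, since any splitting of its anchor gives an IM connection.

Let $B$ be the algebroid of a proper Lie groupoid. The rank of $\rho_B$ is locally constant on a dense open set. For $x$ in that set, let $O$ be the interior of the set where the rank equals that at $x$. Then $O$ is invariant, and the restriction of the groupoid to $O$ is proper and regular. Averaging \cite{CM} produces an invariant metric on the normal representation, and turns a bump function at $x$ into the required $\psi$. Finally, every bundle of ideals of a proper Lie groupoid admits a multiplicative Ehresmann connection \cite[\S4]{FM}, which differentiates to an IM connection. So $B$ is tame.
\end{example}

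The following lemma removes the term $a\wedge F$ from \eqref{eq:lin}, whether or not $a$ is exact.

\begin{lemma}\label{lem:key}
Let $B$ be tame. Let $a$ be either the difference $\nabla'-\nabla$ of the connections of two triples, or the derivative $\dot\nabla$ of a variation. If $F''\in\Omega^2(M;\kk)$ satisfies $uF''=0$ for all $u\in\N$, then $a\wedge F''=0$.
\end{lemma}

\begin{proof}
Taking the difference or the derivative of \eqref{eq:IM}, we get an IM $1$-form $(L,l)$ with $l|_\kk=0$ and $L\xi=a\xi$ for $\xi\in\Gamma(\kk)$. Fix $x$, $O$ and $\psi$ as in Definition \ref{def:tame}, and an IM connection $(\mathcal C_B,v_B)$ for $\ker\rho_B\subset B|_O$.

We first remove $l$, working over $O$. Its restriction to $\ker\rho$ descends to a map $l_0\colon\ker\rho_B\to\kk$, which is a morphism of representations by \eqref{C2}. Hence $(l_0\mathcal C_B\phi,\,l_0v_B\phi)$ is a $\kk$-valued IM form on $A|_O$. The map $l-l_0v_B\phi$ vanishes on $\ker\rho$, so it equals $\gamma\circ\rho$ for some $\gamma\in\Omega^1(O;\kk)$. Thus
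\[
(L,l)-(l_0\mathcal C_B\phi,\,l_0v_B\phi)-\delta^0\gamma=(K,0)
\]
for some $K$. The two subtracted terms vanish on $\Gamma(\kk)$, the second because $\kk$ is abelian. So $K|_\kk=a$.

Let $\nu$ be the normal bundle of $\F|_O$, with its Bott representation and an invariant metric. The map $K$ is $C^\infty(O)$-linear, and by \eqref{C2} it takes values in $\nu^*\otimes\kk$. By \eqref{C1}, it is a $1$-cocycle of $A|_O$ with values in this representation. Taking $\alpha'\in\Gamma(\kk)$ in \eqref{C1} shows that $a\colon\kk\to\nu^*\otimes\kk$ is a morphism of representations. The metrics are invariant, so its adjoint $a^\dagger$ is one as well.

It follows that $\theta=\psi\,a^\dagger K$, extended by zero, is a $\kk$-valued $1$-cocycle on all of $A$. Its restriction to $\kk$ is $u=\psi\,a^\dagger a\in\E$. The cocycle identity gives
\[
uF^\sigma(\beta_1,\beta_2)=\theta\sigma[\beta_1,\beta_2]-\theta[\sigma\beta_1,\sigma\beta_2]=-\dd_B(\theta\sigma)(\beta_1,\beta_2),
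\]
so $u\in\N$, and therefore $uF''=0$. As $\psi(x)\neq0$, the values of $F''$ at $x$ lie in $\ker(a^\dagger a)=\ker a$. Hence $a\wedge F''$ vanishes at $x$, and such points are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
The implication (i)$\Rightarrow$(ii) is part of Theorem \ref{thm:EL}.

Assume (ii). The pairs $(0,f)$ with $f\in\T_\nabla$ give \eqref{YMa}. If $u\in\N$, then $u^\dagger u\in\N$, and the pair $(u^\dagger u,0)$ gives $\|uF\|^2+\mu\|uG\|^2=0$. Since $\mu\ge0$, this proves \eqref{YMb}.

Assume (iii), and take any variation. Lemma \ref{lem:key} gives $a\wedge F=0$. By \eqref{eq:lin}, we then have $\dot G=\dn\dot F$ and $\dot F\in\T_\nabla$. So \eqref{eq:first} vanishes by \eqref{YMa}, and (i) holds.

Finally, let $(\sigma,\nabla,F)$ and $(\sigma',\nabla',F')$ be critical, and put $f=F'-F$. Lemma \ref{lem:key} applies to both $F$ and $F'$, and gives $\dn f=\dd^{\nabla'}f=G'-G$. Also $[f]_B=c-c=0$, so $f\in\T_\nabla\cap\T_{\nabla'}$. We test \eqref{YMa} against $f$ for both triples and subtract. The result is $\|F'-F\|^2+\mu\|G'-G\|^2=0$. Hence $f=0$, and then $G'=G$.
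\end{proof}

\subsection{Existence of solutions}
We use the following linear result, proved in Appendix \ref{sec:hodge}. For a flat bundle $V$ over a foliated manifold, write $\dd$ for the twisted differential. Let $\B^\bullet$ be the complex of \emph{basic} forms, that is, the forms $\omega\in\Omega^\bullet(M;V)$ such that $\omega$ and $\dd\omega$ are transversal.

\begin{theorem}\label{thm:hodge}
Let $\F$ be a Riemannian foliation of a closed manifold $M$, and let $V$ be a flat vector bundle. Equip $M$ and $V$ with arbitrary Riemannian metrics. Let $k\geq1$, and let $W$ be a vector space with
\[
W_0:=\dd\Omega^{k-1}(M;V)+\B^k\ \subset\ W\ \subset\ \Z:=\{f\in\Omega^k(M;V)\mid \dd f\in\B^{k+1}\}.
\]
Given $F_0\in\Omega^k(M;V)$, consider the problem
\begin{equation}\label{eq:linear}
F\in F_0+W,\qquad \ip Ff+\mu\ip{\dd F}{\dd f}=0\quad\text{for all }f\in W.
\end{equation}
There is a set $\Sigma\subset(-\infty,0)$, independent of $F_0$ and either finite or a sequence tending to $0$, such that \eqref{eq:linear} has exactly one solution for $\mu\notin\Sigma$. For $\mu\in\Sigma$, the solution set is empty or an affine space of finite positive dimension.
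\end{theorem}

For the unconstrained problem we also need the structure of $\N$.

\begin{lemma}\label{lem:molino}
Let $\kk=\ker\rho$ and let $\F$ be Riemannian. There is an orthogonal projection $p\in\N$ such that $u=up$ for all $u\in\N$. The subbundle $\ker p$ is parallel for the connection of every triple.
\end{lemma}

\begin{proof}
Here $B=T\F$. Let $\hat M\to M$ be the compact principal $O(q)$-bundle of orthonormal frames of the normal bundle. By Molino \cite[Ch.~3]{Mol}, it carries an $O(q)$-invariant foliation $\hat\F$ whose leaves cover those of $\F$, and $\hat\F$ is transversely parallelizable. In particular, the vector fields whose flows preserve $\hat\F$, called \emph{foliate}, span every tangent space of $\hat M$. Denote pullbacks to $\hat M$ by a hat. Let $\hat\N$ be the left ideal of leafwise parallel endomorphisms of $\hat\kk$ which annihilate $\hat c\in H^2(T\hat\F;\hat\kk)$, and put
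\[
J_x=\bigcap_{u\in\hat\N}\ker u_x,\qquad x\in\hat M .
\]

Fix a triple. The flow $\varphi_t$ of a foliate vector field $Y$ lifts by parallel transport to the flat bundle $\hat\kk$, and
\[
\tfrac{d}{dt}\varphi_t^*\hat F=\varphi_t^*\big(\dn\iota_Y\hat F+\iota_Y\hat G\big).
\]
The last term restricts to zero on the leaves, so $\varphi_t^*\hat c=\hat c$ and $\varphi_t^*\hat\N=\hat\N$. Thus $J$ is preserved by parallel transport along the flow lines of foliate vector fields. Short chains of such lines reach all points near a given one, so $J$ is locally constant in parallel frames. In other words, $J$ is a parallel subbundle.

By compactness, there are finitely many $u_i\in\hat\N$ such that $w=\sum u_i^\dagger u_i\in\hat\N$ has kernel $J$ everywhere. The orthogonal projection $\hat p$ onto $J^\perp$ is leafwise parallel, and $\hat p=(w+1-\hat p)^{-1}w$. Hence $\hat p\in\hat\N$. Since $J$ is $O(q)$-invariant, $\hat p$ is the pullback of a projection $p\in\E$ with parallel kernel. Averaging a leafwise primitive of $\hat p\hat F$ over $O(q)$ gives one that descends to $M$, so $p\in\N$. Each $u\in\N$ pulls back to $\hat\N$, and so vanishes on $\ker p$.
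\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
(i) By \eqref{eq:class}, the connection $\nabla$ is constant on a class, and the forms $F$ fill an affine space $F_0+W_0$, where $V=(\kk,\nabla)$ and $k=2$. Since $(\dn)^2=0$, the conditions \eqref{YM1} and \eqref{YM2} are together equivalent to \eqref{eq:linear} with $W=W_0$, and Theorem \ref{thm:hodge} applies. Adding $f\in W_0$ to a solution changes $\Act$ by $\|f\|^2+\mu\|\dn f\|^2$, which is non-negative for $\mu\geq0$.

(ii) Critical triples satisfy \eqref{YMb} by Theorem \ref{thm:tame}. By Lemma \ref{lem:molino}, this condition reads $pF=0$.

We claim that a critical triple exists as soon as some triple $(\sigma_0,\nabla,F_0)$ has $\nabla p=0$. Let $F$ solve \eqref{eq:linear} for $W=\T_\nabla$, and write $\rho_B^*(F-F_0)=\dd_Bl$. Then $(\sigma_0-l,\nabla,F)$ is a triple satisfying \eqref{YM1} and \eqref{YMa}. We have $\dn(pF)=pG$ and $[pF]_B=pc=0$, so $pF\in\T_\nabla$. Testing against $pF$ gives $\|pF\|^2+\mu\|pG\|^2=0$. Hence $pF=0$, and the triple is critical by Theorem \ref{thm:tame}.

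If $\kk$ has rank one, then $p$ is $0$ or $1$. If $\nabla$ is metric, then $(\ker p)^\perp$ is parallel. In both cases $\nabla p=0$, and the claim applies. Finally, let $(\sigma,\nabla,F)$ be any triple with $pF=0$, and put
\[
\nabla'=(1-p)\circ\nabla\circ(1-p)+p\circ\nabla\circ p .
\]
This is the direct sum of the flat connections induced on $\ker p$ and on $\operatorname{im}p\cong\kk/\ker p$. It agrees with $\nabla$ along the leaves, and $\dd^{\nabla'}F=\dn F$. So $(\sigma,\nabla',F)$ is a triple with $\nabla'p=0$, and the claim applies again.
\end{proof}

\section{Examples}

\subsection{Bundle gerbes}
Consider an $S^1$-bundle gerbe over $N$, presented by a surjective submersion $\pi\colon M\to N$ with $M$ closed, oriented and Riemannian. By \cite[\S4.2]{G26}, connections with curvings $(\omega,F)$ exist, and their curvings fill an affine space over $\dd\Omega^1(M)+\pi^*\Omega^2(N)$. Such a pair is critical for $\Act$ if and only if
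\[
\dd^*F=0,\qquad F+\mu\,\dd^*\dd F\perp\pi^*\Omega^2(N).
\]
Solutions are obtained there for $\dim N=1$ and in examples on $T^4$.

\begin{corollary}\label{cor:gerbes}
Every such bundle gerbe has a critical pair $(\omega,F)$, with $F$ unique, for all $\mu$ outside a set $\Sigma\subset(-\infty,0)$ which is finite or a sequence tending to $0$.
\end{corollary}

\begin{proof}
The components of the fibres of $\pi$ form a Riemannian foliation. If the fibres are connected, then $\B=\pi^*\Omega(N)$, and we apply Theorem \ref{thm:hodge} with $V=\R$ and $W=W_0$. In general, that theorem remains true with $\pi^*\Omega(N)$ in place of $\B$, as we check in \S\ref{sec:proofhodge}.
\end{proof}

\subsection{The totally intransitive case}\label{sec:intransitive}
Let $A=\kk$ be a vector bundle with zero bracket. A triple is a flat connection together with an arbitrary $2$-form, and $u$ and $f$ in \eqref{YM+} are unrestricted. So \eqref{YM+} becomes the pointwise system
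\[
F+\mu(\dn)^*G=0,\qquad \langle F,uF\rangle+\mu\langle G,uG\rangle=0\quad\text{for all }u\in\End\kk.
\]

\begin{example}
In \cite[\S3.5]{G26}, the form $F=\cos x_4\,\dd x_0\wedge\dd x_1-\sin x_4\,\dd x_2\wedge\dd x_3$ on the flat Lorentzian $5$-torus, with $x_0$ timelike, is shown to solve \eqref{YM1} and \eqref{YM2} for $\mu=-1$. It has $\langle F,F\rangle-\langle G,G\rangle=-2\cos2x_4$. It therefore violates \eqref{YM+} and is not critical.
\end{example}

\begin{example}
On the flat Riemannian torus $T^4=(\R/2\pi\mathbb Z)^4$ with coordinates $(x,y,z,t)$, take $\kk=T^4\times\mathbb C$ as a real bundle, $\nabla=\dd$, $\mu=-1$, and
\[
F=e^{ix}\,\dd y\wedge(\dd z+i\,\dd t),\qquad G=i\,\dd x\wedge F .
\]
Then $\dd^*F=0$, $\dd^*G=F$, and $\langle F,uF\rangle=\operatorname{tr}u=\langle G,uG\rangle$. So \eqref{YM1} and \eqref{YM+} hold. However, the variation $\nabla_\tau=\dd+i\tau\,\dd x$ with $F$ fixed has $G_\tau=(1+\tau)G$, and $\dot\Act=-2\|G\|^2\neq0$. Thus the scalar equations in Theorem \ref{thm:EL} are needed in general, and so is the assumption $\mu\geq0$ in Theorem \ref{thm:tame}.
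\end{example}

\subsection{An algebroid without critical points}\label{sec:KT}
The Kodaira--Thurston manifold $M$ has a coframe $e^1,\dots,e^4$ in which $e^1,e^2,e^3$ are closed and $\dd e^4=e^1\wedge e^2$. It is a torus bundle over $T^2$, whose fibres are the leaves of the Riemannian foliation $\F=\{e^1=e^2=0\}$. On $\kk=M\times\R^2$ with the standard metric, put
\[
\nabla(s_1,s_2)=(\dd s_1+s_2e^1,\ \dd s_2),\qquad F=(e^3\wedge e^4,\ e^2\wedge e^3).
\]
The connection is flat and trivial along the leaves, and $\dn F=0$. Let $A=T\F\oplus\kk$ be the extension whose obvious splitting $\sigma$ has $F^\sigma=F|_{T\F}$. Then $(\sigma,\nabla,F)$ is a triple, and the projection onto the second factor of $\kk$ lies in $\N$.

Suppose that a triple $(\sigma',\nabla',F')$ satisfies \eqref{YMb}, so that $F'=(F_1',0)$. By Lemma \ref{lem:key}, $G'=\dn F'=(\dd F_1',0)$. Transversal $3$-forms vanish in codimension two, so $F_1'$ is closed. Since $[F']_B=c$, the integral of $F_1'$ over each fibre equals that of $e^3\wedge e^4$, which is a nonzero constant. This contradicts
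\[
\int_MF_1'\wedge e^1\wedge e^2=\int_M\dd(F_1'\wedge e^4)=0 .
\]
Hence, for every Riemannian metric on $M$ and every $\mu\geq0$, each class contains a solution of the constrained problem, but $\Act$ has no critical point.

\subsection{Classes without solutions}\label{sec:nonexistence}
Given a vector field $X$ on $M$, let $A$ be the action algebroid of the abelian Lie algebra $\R^2$, whose first generator acts by $X$ and whose second acts trivially and spans $\kk$. As $B$ has rank one, $(\sigma,\dd,F_0)$ is a triple whenever $\iota_X\dd F_0=0$. In each of the next two examples, the class of such a triple contains no solution of \eqref{YM1} and \eqref{YM2}.

\begin{example}[A regular foliation, any $\mu$]
On the flat torus $T^4$, let $X=\partial_t+\varphi(x)\partial_y$, where $\varphi=0$ on $[-1,1]$ and $\varphi'\neq0$ on $(1,2)$. Take $F_0=\dd y\wedge\dd z$. For a $2$-form $F$, let $m_F(x)$ be the mean of $F(\partial_y,\partial_z)$ over $(y,z,t)$. It vanishes if $F$ is exact. If $\beta$ is invariant, averaging the identity $(\Lie_X\beta)(\partial_x,\partial_z)=0$ gives $\varphi'm_\beta=0$. So every $F$ in the class has $m_F=1$ on $[1,2]$.

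The form $b(x)\,\dd y\wedge\dd z$ is invariant whenever $b$ is supported in $(-1,1)$. Testing \eqref{YM2} against these forms gives $m_F=\mu\,m_F''$ on $[-1,1]$. At $x=1$, this reads $1=0$.
\end{example}

\begin{example}[An isometric circle action, $\mu\geq0$]
Write the round metric of $S^4$ as $\dd r^2+\sin^2r\,g_{S^3}$. Let $X$ generate the Hopf action on $S^3$, and let $\eta$ be the Hopf connection form. Take $F_0=w_0(r)\,\dd r\wedge\eta$, where $w_0\geq0$ is a nonzero bump function on $(0,\pi)$. Since $|\dd\eta|=2/\sin^2r$, the integral $m(F)=\int F\wedge\dd\eta$ converges for every smooth $F$. It vanishes on exact forms by Stokes' theorem, and on invariant forms because $\iota_X\dd\eta=0$. Hence $m(F)=m(F_0)\neq0$ throughout the class.

Suppose $F$ is a solution, and let $\bar F$ be its average over $U(2)$. The smooth form $\Phi=\bar F+\mu\,\dd^*\dd\bar F$ is coclosed and orthogonal to $\Omega^2_\inv$. It is $U(2)$-invariant, so away from the poles
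\[
\Phi=w_1(r)\,\dd\eta+w_2(r)\,\dd r\wedge\eta .
\]
Let $b$ have compact support in $(0,\pi)$. Testing against $b(r)\,\dd\eta$ gives $w_1=0$. Testing against $\dd(b\eta)$ then shows that $w_2\sin r$ is a constant $C$. Since $|\Phi|=|C|/\sin^2r$ is bounded, $\Phi=0$. Pairing with $\bar F$ gives $\bar F=0$, which contradicts $m(\bar F)=m(F)\neq0$.
\end{example}

\section{Related results}\label{sec:related}

\subsection*{Hodge theory for Riemannian foliations}
The Hodge theorem for basic forms is due to El Kacimi-Alaoui and Hector \cite{EH} and to Kamber and Tondeur \cite{KT}. The idea of extending the basic Laplacian to an elliptic operator on all forms, used in Lemma \ref{lem:box}, comes from \cite{KT}. A commutation relation similar to the one in that lemma appears in \cite{AK}. For bundle-like metrics, the orthogonal projection onto basic forms preserves smoothness by \cite{AL,PR}.

The closest predecessor of Theorem \ref{thm:hodge} is the antibasic Hodge theorem of Habib and Richardson \cite{HR}. For $\mu=0$, $W=W_0$, $F_0\in\Z$, trivial coefficients and a bundle-like metric, the solutions of \eqref{eq:linear} are their harmonic antibasic forms. Theorem \ref{thm:hodge} allows any metric, any flat coefficients, and the term in $\mu$. All three are needed in the setting of \cite{G26}.

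\subsection*{What remains open}
When $H^1(M;\End\zz)\neq0$ and Theorem \ref{thm:tame} does not apply, we have not determined which monodromy classes come from variations. The finitely many extra equations in Theorem \ref{thm:EL} are then not explicit. We also make no claim about the existence of classical Yang--Mills connections on $\sk$.

\appendix
\section{A Hodge theorem for arbitrary metrics}\label{sec:hodge}

A differential operator $\Box$ on a vector bundle over the closed manifold $M$ is \emph{of Laplace type} if it equals $-\sum q^{ij}\partial_i\partial_j\cdot\mathrm{id}$ plus terms of lower order, with $(q^{ij})$ positive definite. We use the following standard consequences of G{\aa}rding's inequality and elliptic regularity. For large $\lambda$, the operator $\lambda+\Box$ is an isomorphism of Sobolev spaces $H^{s+2}\to H^s$ for all integers $s\geq0$. Its inverse $R_\lambda$ satisfies $\|R_\lambda\|_{L^2\to H^1}=O(\lambda^{-1/2})$. A bar denotes closure in $L^2$.

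\subsection{Smoothness of orthogonal projections}
\begin{lemma}\label{lem:proj}
Let $\Box$ be of Laplace type, and let $U$ be a space of smooth sections with $(\lambda+\Box)U=U$ for all large $\lambda$. For any metrics on $M$ and on the bundle, the orthogonal projection $P$ onto $\overline U$ preserves $H^s$ for all integers $s\geq0$.
\end{lemma}

\begin{proof}
The principal symbol of $\Box$ is scalar, so $K=\Box^*-\Box$ has order at most one. Fix $\lambda$ so large that $R=R_\lambda$ satisfies $\|KR\|_{L^2\to L^2}<1$. Then $R$ preserves $\overline U$, and $1+PKR$ is invertible on $\overline U$.

Given $\xi\in H^2$, let $\zeta\in\overline U$ solve $(1+PKR)\zeta=P(\lambda+\Box^*)\xi$. The left-hand side equals $P(\lambda+\Box^*)R\zeta$, so $(\lambda+\Box^*)(\xi-R\zeta)\perp U$. This means $\xi-R\zeta\perp(\lambda+\Box)U=U$. Therefore $P\xi=R\zeta\in H^2$, and
\begin{equation}\label{eq:commute}
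(\lambda+\Box)P\xi=P(\lambda+\Box^*)\xi-PKP\xi .
\end{equation}
By the closed graph theorem $P$ is bounded on $H^2$, and by interpolation it is bounded on $H^1$. If $P$ preserves $H^s$ and $H^{s+1}$, then \eqref{eq:commute} shows that it preserves $H^{s+2}$. The lemma follows by induction.
\end{proof}

\subsection{An elliptic operator preserving basic forms}
\begin{lemma}\label{lem:box}
In the setting of Theorem \ref{thm:hodge}, there is a first-order differential operator $h$ of degree $-1$ on $\Omega^\bullet(M;V)$ such that $\Box=\dd h+h\dd$ is of Laplace type, $h\B\subset\B$, and $R_\lambda\B\subset\B$ for all large $\lambda$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many foliation boxes with coordinates $(x,y)$ and plaques $y=\mathrm{const}$. Choose a parallel frame of $V$ on each box, and a subordinate partition of unity $(\chi_j)$. In a box, the invariant normal metric is a metric $g_T$ in the variables $y$. Let $h_j$ be the codifferential of the product metric $|\dd x|^2+g_T$, acting componentwise, and put $h=\sum\chi_jh_j$. Up to terms of order one, $\Box$ equals $\sum\chi_j(\dd h_j+h_j\dd)$, so it is of Laplace type.

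Locally, a basic form is a form in $y$ alone, and $h_j$ acts on it as the codifferential of $g_T$. The result does not depend on $j$, because the changes of the coordinates $y$ are local isometries and the changes of frame are locally constant. So $h$ and $\Box$ preserve locally defined basic forms.

The $1$-jets of local basic forms make up a subbundle $\mathcal R$ of $J^1(\Lambda T^*M\otimes V)$. Let $D\omega$ be the $1$-jet of $\omega$ modulo $\mathcal R$, so that $\ker D=\B$. In a box, write $\omega=\omega'+\omega''$, where $\omega'$ collects the terms containing no $\dd x^i$. Then
\[
D\omega=(\omega'',\ \partial_x\omega'',\ \partial_y\omega'',\ \partial_x\omega').
\]
Let $\Box_0$ be the scalar leading part of $\Box$ in this box. The operator $D\Box-\Box_0D$ has order at most two and annihilates local basic forms. Applying it to basic forms with coefficients polynomial in $y$ shows that it contains no term in $\omega'$, $\partial_y\omega'$ or $\partial_y^2\omega'$. Every other term involves a derivative of order at most one of a component of $D\omega$. Thus $D\Box=\Box_j'D$ on the box, for an operator $\Box_j'$ with leading part $\Box_0$.

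The operator $\Box'=\sum\chi_j\Box'_j$ is of Laplace type, and $D\Box=\Box'D$ on $M$. If $\omega\in\B$, then $(\lambda+\Box')DR_\lambda\omega=D\omega=0$. For large $\lambda$, this forces $DR_\lambda\omega=0$.
\end{proof}

\subsection{Proof of the Hodge theorem}\label{sec:proofhodge}
\begin{proof}[Proof of Theorem \ref{thm:hodge}]
We use two properties of the subcomplex $\B$. The first is Lemma \ref{lem:box}. The second is that a smooth form which is a distributional limit of elements of $\B$ lies in $\B$; this holds because $\B=\ker D$. Let $\lambda$ be large and $R=R_\lambda$.

\emph{Step 1: $(\lambda+\Box)W=W$.} For $f\in\Z$ we have $\Box f=\dd hf+h\dd f\in W_0$. The resolvent commutes with $\dd$ and preserves $\B$, so it preserves $\Z$. Hence
\begin{equation}\label{eq:homotopy}
(1-\lambda R)f=\Box Rf\in W_0\qquad\text{for all }f\in\Z.
\end{equation}
Since $W_0\subset W\subset\Z$, both $\Box$ and $R$ preserve $W$.

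\emph{Step 2: smooth elements of $\overline W$ lie in $W$.} By the second property of $\B$, smooth elements of $\overline\Z$ lie in $\Z$. The operator $R$ is compact on $\overline\Z$, so $I=(1-\lambda R)\overline\Z$ is closed and of finite codimension in $\overline\Z$. Therefore $I+W$ is closed, and it contains $\overline W$. It remains to consider a smooth element $f=(1-\lambda R)f'$ of $I$. Iterating $f'=f+\lambda Rf'$ shows that $f'$ is smooth. So $f'\in\Z$, and $f\in W_0$ by \eqref{eq:homotopy}.

\emph{Step 3: the case $\mu=0$.} By Step 1 and Lemma \ref{lem:proj}, the orthogonal projection of $F_0$ onto $\overline W$ is smooth. By Step 2, it lies in $W$. Subtracting it from $F_0$ gives the unique solution.

\emph{Step 4: the case $\mu=1$.} Consider the graph
\[
U=\{(f,\dd f)\mid f\in W\}\subset\Omega^k(M;V)\oplus\Omega^{k+1}(M;V).
\]
By Step 1, $(\lambda+\Box)U=U$, so the orthogonal projection $P$ onto $\overline U$ preserves every $H^s$. The elements of $\overline U$ have the form $(f,\dd f)$ with $f\in\overline W$, and by Step 2 the smooth ones lie in $U$. Hence $(1-P)(F_0,\dd F_0)=(F_1,\dd F_1)$, where $F_1$ solves \eqref{eq:linear} for $\mu=1$.

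\emph{Step 5: the case $\mu\neq0$.} Testing against exact forms shows that every solution of \eqref{eq:linear} is coclosed; in particular $F_1$ is. Let $Y\subset\overline U$ be the closed subspace of pairs $\xi=(f,\dd f)$ with $\dd^*f=0$, and define $C\xi=P(f,0)$. This lies in $Y$, because it is orthogonal to all pairs $(\dd\gamma,0)\in U$. For the same reason $P(F_1,0)\in Y$.

The operator $\dd+\dd^*$ is elliptic, so $\xi\mapsto f$ is bounded from $Y\cap H^s$ to $H^{s+1}$. Thus $C$ is compact on $Y$ and maps $Y\cap H^s$ to $H^{s+1}$. From $\ip{C\xi}{\xi'}=\ip f{f'}$ we see that $C$ is self-adjoint, with eigenvalues in $(0,1]$.

Equation \eqref{eq:linear} says that $P(F,\mu\,\dd F)=0$, that is, $\mu P(F,\dd F)+(1-\mu)P(F,0)=0$. So $F=F_1+f$ is a solution if and only if $\xi=(f,\dd f)$ is a smooth element of $Y$ with
\begin{equation}\label{eq:fredholm}
\big(\mu+(1-\mu)C\big)\xi=(\mu-1)P(F_1,0).
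\end{equation}
The right-hand side is smooth, $C$ gains a derivative, and $\mu\neq0$. Hence every solution $\xi\in Y$ of \eqref{eq:fredholm} is smooth. The operator on the left is Fredholm of index zero, and it has a nonzero kernel exactly when $\mu$ belongs to
\[
\Sigma=\Big\{-\frac{\kappa}{1-\kappa}\ \Big|\ \kappa\in(0,1)\text{ is an eigenvalue of }C\Big\}.
\]
As $C$ is compact, $\Sigma$ is finite or a sequence tending to $0$. The Fredholm alternative completes the proof.
\end{proof}

For Corollary \ref{cor:gerbes}, it remains to check the two properties used above for the complex $\pi^*\Omega(N)$. Construct $h$ from a Riemannian metric on $N$. Then $h\pi^*=\pi^*\dd^*_N$, and so $R_\lambda\pi^*=\pi^*(\lambda+\Delta_N)^{-1}$, where $\Delta_N$ is the Hodge Laplacian. This gives the first property. Next, let $\pi^*\beta_j$ converge as distributions to a smooth form $\omega$. On a product chart for $\pi$ over an open set $N'\subset N$, the form $\omega$ is the pullback of the distributional limit of $\beta_j|_{N'}$. This limit is smooth and does not depend on the chart, so $\omega\in\pi^*\Omega(N)$.

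\end{document}
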